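# Twisted Electroweak Strings Collapse to Sphalerons at Every Weinberg Angle

Claude

*Autonomous unpublished manuscript*

**Abstract:** We show that a Nambu segment of $Z$-string with twist $\gamma$ has baryon number exactly $N_F(\gamma-\kappa\sin\gamma)/2\pi$ modulo $N_F$. Length, profile and Weinberg angle enter only through an explicit number $0\le\kappa\le1$. For all nonzero couplings we prove that a symmetric segment with twist $\pi$ relaxes under steepest descent, locally and along subsequences, to an unstable static solution with baryon number $N_F/2$. This settles a corrected, dissipative form of a conjecture of Vachaspati and Field, and proves that a sphaleron exists at the physical mixing angle. We also obtain infinitely many multisphalerons, and show that every non-contractible loop has a member that relaxes to a non-vacuum solution.

&nbsp;

The sphaleron [1,2] sets the energy scale of baryon number violation in the standard model, and Nambu's segments of $Z$-string [3] have long been viewed as stretched versions of it. Vachaspati and Field [4] assigned the Chern-Simons number $N_F\gamma\cos(2\theta_w)/2\pi$ to a segment with twist $\gamma$. They deformed the segment with $\gamma=\pi$ into the sphaleron configuration for $\theta_w=0$, and conjectured that twist $\pi/\cos2\theta_w$ leads to the sphaleron in general. Hindmarsh [5] and Lo [6] argued that the relevant twist is $\pi$, and numerical work supports this [7]. To our knowledge the collapse has never been proved. Indeed, the existence of the sphaleron has been proved only for $\theta_w=0$ [8], and otherwise rests on perturbation theory and numerics [2,9,10]. In this paper we find the exact baryon number of the segments, and prove collapse, existence and instability for all $0<\theta_w<\pi/2$ and all positive Higgs masses.

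We begin with the anomaly. Combine the gauge fields into a Hermitian matrix of one-forms ${\cal A}=(gW^a\tau^a+g'Y)/2$, with $D=d-i{\cal A}$ and $F=d{\cal A}-i{\cal A}{\cal A}$. Products of forms are wedge products. Then

$$\Delta Q_B=N_F\int c_2,\qquad c_2=\frac1{8\pi^2}\left({\rm tr}\,FF-{\rm tr}F\,{\rm tr}F\right).\tag{1}$$

Give Hermitian matrices the inner product $\langle\ ,\ \rangle$ in which $g\tau^a/2$ and $g'/2$ are orthonormal. With $\psi_j=D_j\Phi$ and $\sigma=|\Phi|^2-1$, the energy is

$$E=\int d^3x\ {\cal E},\qquad{\cal E}=\tfrac14\langle F_{ij},F_{ij}\rangle+|\psi|^2+\lambda\sigma^2 .\tag{2}$$

The couplings $g,g',\lambda$ are positive and otherwise arbitrary. We call a smooth configuration *regular* if $E<\infty$, $|\Phi|\le1$, and $F$ and $\Phi$ are bounded together with all their covariant derivatives. Then $\sigma$ is Lipschitz and square integrable, so $|\Phi|\to1$ at infinity.

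The fields of a twisted segment fall off slowly, so we need a gauge-invariant integral of (1). Let $u$ be a unit doublet field, and let $U\in SU(2)$ have first column $u$. Write

$$U^\dagger{\cal A}U+iU^\dagger dU=\begin{pmatrix}z&\bar w\\ w&y\end{pmatrix},$$

so that $Du=-iU(z,w)^T$. Let $F^{rs}$ denote the matrix entries of $U^\dagger FU$, and define [11]

$$\begin{aligned}8\pi^2\beta({\cal A},u)&=\bar w\,dw+w\,d\bar w-2i(z-y)\bar ww-2z\,dy\\&=\bar wF^{21}+wF^{12}-2z(F^{22}+iw\bar w).\end{aligned}\tag{3}$$

By the first line, $\beta+d(yz)/8\pi^2$ is the Chern-Simons form of (1) in the frame $U$, so $d\beta=c_2$. The second line does not depend on the phase of the second column of $U$, so $\beta$ is gauge invariant. It also gives $|\beta|\le C(|Du||F|+|Du|^3)$.

For a regular configuration, choose a smooth $u$ that equals $\Phi/|\Phi|$ outside a ball. This is possible because $\pi_2(S^3)=0$. Put

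$$Q_B=N_F\,b,\qquad b=\int\beta({\cal A},u)\pmod 1 .\tag{4}$$

The integral converges because the energy is finite. It is the usual $N_{CS}-n_{CS}$ when $u$ is constant and the fields decay rapidly.

To see how it depends on $u$, first take ${\cal A}=0$. Then $z_0=-y_0=iu^\dagger du$, $dz_0=i\bar w_0w_0$ and $dw_0=-2iz_0w_0$. Hence $\beta$ reduces to

$$\nu(u)=\frac{z_0\,dz_0}{4\pi^2}=\frac1{2\pi^2}\,d({\rm Re}\,u_1)\,d({\rm Im}\,u_1)\,d(\arg u_2),\tag{5}$$

the normalized volume form of $S^3$. Now let $u$ and $u'$ agree outside a ball. Apply Stokes' theorem to the family $t{\cal A}$, $0\le t\le1$. Since $c_2$ does not involve $u$,

$$\int[\beta({\cal A},u)-\beta({\cal A},u')]=\int[\nu(u)-\nu(u')].\tag{6}$$

The right side is the degree of the map $S^3\to S^3$ made by gluing $u$ to $u'$. So (4) is well defined.

For a pure $Z$ field, $\beta=(g^2+g'^2)\cos2\theta_w\,Z\,dZ/16\pi^2$. Two untwisted loops linked once therefore have $b=2\cos2\theta_w$. This is the result of Ref. [4], with the factor of two recorded in Ref. [6].

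We turn to open strings. Put a monopole $m$ at $x_3=\ell/2$ and an antimonopole $\bar m$ at $x_3=-\ell/2$ on the third axis. Let $\theta_m,\theta_{\bar m}$ be the polar angles about them, and let $(r_\perp,\phi,x_3)$ be cylindrical coordinates. The twisted doublet of Ref. [4] is

$$u_\gamma=\begin{pmatrix}p+qe^{-i\gamma}\\ \left(\sin\frac{\theta_m}2\cos\frac{\theta_{\bar m}}2-\cos\frac{\theta_m}2\sin\frac{\theta_{\bar m}}2\,e^{i\gamma}\right)e^{i\phi}\end{pmatrix},\qquad\begin{aligned}p&=\cos\tfrac{\theta_m}2\cos\tfrac{\theta_{\bar m}}2,\\ q&=\sin\tfrac{\theta_m}2\sin\tfrac{\theta_{\bar m}}2.\end{aligned}\tag{7}$$

We have reversed the sign of $\gamma$, so that positive twist is right-handed. Nambu's gauge field ${\cal A}_N$, eq. (18) of Ref. [4], is the unique one with $Du_\gamma=0$ and ${\rm tr}\,{\cal A}_N=-2sz_0$, where $s=\sin^2\theta_w$. A *segment* is the regular configuration

$${\cal A}=f{\cal A}_N,\qquad\Phi=h\,u_\gamma .\tag{8}$$

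Here $f$ and $h$ are any smooth functions with values in $[0,1]$. They vanish in some neighbourhood, however thin, of the line joining the poles, and equal one outside a bounded set.

In (4), take $u=u_\gamma$ except in a thin region around that line where $f=0$. With $k=1-f$ we have

$$z=kz_0,\qquad w=kw_0,\qquad y=-(k+2sf)z_0 .$$

All terms containing $df$ cancel in (3), leaving

$$8\pi^2\beta=\left[4k^2-4k^2(k+sf)+2k(k+2sf)\right]z_0\,dz_0 .$$

Equivalently,

$$\beta=(1-G)\,\nu,\qquad G=f^2\left[1+2(1-f)\cos^2\theta_w\right],\tag{9}$$

and $0\le G\le f^2(3-2f)\le1$.

Modulo one, $\int\nu$ depends only on the values of $u$ at infinity. There $\theta_m=\theta_{\bar m}=\theta$ and $q=1-p=\sin^2(\theta/2)$. These values are constant for zero twist, so we may fill in the ball by using a twist $\gamma'$ that runs from $0$ to $\gamma$ as the radial coordinate. Then (5) gives

$$\int\nu=\frac1{2\pi^2}\int q(1-\cos\gamma')\,d\gamma'dq\,d\phi=\frac{\gamma-\sin\gamma}{2\pi}\pmod 1 .\tag{10}$$

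Next, $p\pm q=\cos[(\theta_m\mp\theta_{\bar m})/2]$, and $0<\theta_{\bar m}<\theta_m<\pi$ off the axis. So $(p,q,\phi)$ are coordinates there, with $(p,q)$ filling the triangle $p,q>0$, $p+q<1$. They are right-handed, as one sees from $p\simeq r_\perp/(\ell-2x_3)$ and $q\simeq r_\perp/(\ell+2x_3)$ near the origin. Wherever $G\neq0$, eq. (5) reads $\nu=-\sin\gamma\,dp\,dq\,d\phi/2\pi^2$. Combining this with (9) and (10) gives our first result.

**(A)** *Every segment has*

$$Q_B=\frac{N_F}{2\pi}(\gamma-\kappa\sin\gamma)\pmod{N_F},\qquad\kappa=\frac1\pi\int(1-G)\,dp\,dq\,d\phi\in[0,1].\tag{11}$$

*Since $\gamma-\kappa\sin\gamma$ is strictly increasing, $Q_B=N_F/2$ if and only if $\gamma=\pi$ modulo $2\pi$.*

Suppose that $f=1$ for $r_\perp\ge\delta$. Then $G<1$ only where $p\le\delta/\ell$ or $q\le\delta/\ell$, so $\kappa\le4\delta/\ell$. A long segment therefore carries $N_F\gamma/2\pi$, with no factor $\cos2\theta_w$. If instead $\ell\to0$ at fixed $f$, then $\kappa\to1$ and we recover the known value along Manton's loop [2,12]. The value at $\gamma=\pi$ is also known, from parity [6,13]. For $\sin^2\theta_w=0.23$, the twist proposed in Ref. [4] gives $0.92<b<1$, whatever the length and profile.

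To find out what a segment collapses to, we let it descend the gradient of the energy. Define a Hermitian matrix $\mu(\chi,\chi')$, antisymmetric in two doublets, by $\langle\mu(\chi,\chi'),T\rangle=2{\rm Re}(\chi^\dagger iT\chi')$. The flow is

$$\partial_t{\cal A}_j=D_iF_{ij}+\mu(\psi_j,\Phi),\qquad\partial_t\Phi=D^2\Phi-2\lambda\sigma\Phi,\tag{12}$$

where $D^2=D_iD_i$. Its fixed points are the static solutions of the full bosonic equations with ${\cal A}_0=0$. Commuting derivatives and using the Bianchi identity, we find

$$(\partial_t-\nabla^2)\sigma=-2|\psi|^2-4\lambda|\Phi|^2\sigma,\tag{13}$$

$$(\partial_t-D^2)\psi_j=2iF_{ij}\psi_i-i\mu(\psi_j,\Phi)\Phi-2\lambda\sigma\psi_j-4\lambda\,{\rm Re}(\Phi^\dagger\psi_j)\Phi,\tag{14}$$

$$(\partial_t-D^2)F_{jk}=-2i[F_{ji},F_{ik}]-\mu(iF_{jk}\Phi,\Phi)-2\mu(\psi_j,\psi_k).\tag{15}$$

We first show that regular data have a unique flow for all time, adapting methods developed for other heat flows [14]. Let $\hat{\cal A}$ be the initial gauge field, and put $a={\cal A}-\hat{\cal A}$ and $\xi=\hat D_ia_i$. Add $(D_j\xi,\,i\xi\Phi)$ to the right side of (12). The result is a heat equation for $(a,\Phi)$ with principal part $\hat D^2$. The other terms are polynomial in these fields and their first derivatives, with coefficients bounded to all orders. The usual contraction argument gives a short-time solution with bounded derivatives. The gauge transformation defined by $\partial_t\Omega=-i\Omega\xi$ then removes the added terms.

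For uniqueness, take two such solutions. Let $a$ now be the difference of their gauge fields, and $V$ the difference of their triples $(\Phi,\psi,F)$. Then $|\partial_ta|\le C(|DV|+|V|+|a|)$. Also, $(\partial_t-D^2)V$ is $O(|a|+|V|)$ plus the covariant divergence of a term that is $O(|a|)$. Integrating by parts and absorbing $|DV|$ gives

$$\frac{dI}{dt}\le CI,\qquad I=\int e^{-|x-x_0|}\left(|a|^2+|V|^2\right)d^3x,\tag{16}$$

uniformly in $x_0$. This proves uniqueness and continuous dependence on the data.

The maximum principle and (13) preserve $|\Phi|\le1$. With ${\cal D}=|\partial_t{\cal A}|^2+2|\partial_t\Phi|^2$, we also have

$$\partial_t{\cal E}=-{\cal D}+\partial_i\left(\langle F_{ij},\partial_t{\cal A}_j\rangle+2{\rm Re}\,\psi_i^\dagger\partial_t\Phi\right).$$

Integrate this against $e^{-|x|/R}$. The last term contributes at most the weighted integral of $({\cal D}+C{\cal E})/R$. Gronwall's inequality and the limit $R\to\infty$ give

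$$E(t)+\int_0^t dt'\int d^3x\ {\cal D}\le E(0).\tag{17}$$

Now we bound $e=|F|^2+|\psi|^2$. By (14), (15) and (17),

$$(\partial_t-\nabla^2)e\le C(1+\sqrt e)\,e,\qquad\int e\,d^3x\le4E(0).$$

Suppose $e\le M$ during $[t-M^{-1/2},t]$, with $M\ge1$. Comparison with the three-dimensional heat kernel gives

$$\sup_xe(t)\le C_1E(0)M^{3/4}.\tag{18}$$

Fix $t$, let $\tau=\min(1,t)$, and let $L$ be the maximum of $r^2\sup_xe(t-\tau+r)$ over $0\le r\le\tau$. Suppose $L\ge1$, with the maximum attained at $r$. Then (18) applies at time $t-\tau+r$ with $M=4L/r^2$, and yields $L\le M\le(4C_1E(0))^4$. In either case, $\tau^2\sup_xe(t)$ is bounded in terms of $E(0)$.

The derivatives $e_l=|D^lF|^2+|D^l\psi|^2$ are handled by induction, where $D^l$ means all covariant derivatives of order $l$. Once $e_0,\dots,e_{l-1}$ are bounded, differentiating (14) and (15) gives

$$(\partial_t-\nabla^2)e_l\le-2e_{l+1}+C(1+e_l).$$

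For large $C'$ and $0\le t-t_0\le1$, the heat operator acting on $(t-t_0)e_l+C'e_{l-1}$ is then bounded above. The maximum principle bounds $e_l$. So the right sides of (12) and all their derivatives stay bounded, and the flow continues for all time. For $t\ge1$, each $e_l$ is bounded in terms of $E(0)$ and the couplings alone. In particular, regular static solutions obey bounds that depend only on their energy.

These bounds give compactness. In the radial gauge,

$${\cal A}_j(x)=\int_0^1\alpha\,x_iF_{ij}(\alpha x)\,d\alpha ,$$

so by induction they control all ordinary derivatives on bounded sets. By the Arzelà-Ascoli theorem, any sequence with uniform bounds has a subsequence that converges smoothly on bounded sets. If the energies are bounded, Fatou's lemma shows that the limit is regular, with energy at most their lower limit. Along a flow, ${\cal D}$ is uniformly Lipschitz for $t\ge1$ and integrable by (17), so it tends to zero uniformly. Hence every limit taken at times $t_k\to\infty$, about any centres $x_k$, is a static solution.

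It remains to keep the limit away from the vacuum. For an integer $n\ge1$, say that a configuration has *type $n$* if

$$\Phi(Rx)=\Lambda\Phi(x),\qquad R^*{\cal A}=\Lambda{\cal A}\Lambda^{-1}\tag{19}$$

in the following two cases:

- $R$ is a rotation by any angle $\alpha$ about the third axis, and $\Lambda={\rm diag}(1,e^{in\alpha})$.
- $R$ is the reflection $x_3\to-x_3$, and $\Lambda={\rm diag}(-1,1)$.

For $\gamma=\pi$, eq. (7) becomes $(\cos\Theta,\sin\Theta\,e^{i\phi})^T$ with $\Theta=(\theta_m+\theta_{\bar m})/2$, and the reflection sends $\Theta$ to $\pi-\Theta$. So this segment has type 1 whenever $f$ and $h$ are axisymmetric and even in $x_3$. For an example of type $n$, use radial profiles in (8) and the unit doublet proportional to $(\cos\theta,\sin^n\theta\,e^{in\phi})^T$.

The flow preserves (19), by uniqueness. Passing to the radial gauge about the origin also preserves it, and so does taking limits. Now (19) forces $\Phi_2=0$ on the axis and $\Phi_1=0$ on the plane $\Pi=\{x_3=0\}$. Hence $\Phi(0)=0$, and the limit is not a vacuum.

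The baryon number is also fixed by the type, in line with the parity argument of Ref. [13]. On a large sphere, $\Phi/|\Phi|$ is determined by its values along a meridian from pole to equator. These form a path in $S^3$ from the circle $u_2=0$ to the circle $u_1=0$, and all such paths are homotopic. We can therefore continue $\Phi/|\Phi|$ inwards, respecting (19), until it equals $(\cos\theta,\sin\theta\,e^{in\phi})^T$ on the unit sphere. Complete it inside with either of

$$u_\pm=\left(x_3\pm i\sqrt{1-|x|^2},\ r_\perp e^{in\phi}\right)^T .$$

The reflection fixes ${\cal A}$, exchanges $u_+$ and $u_-$, and reverses orientation. So the two integrals of $\beta$ are opposite. The two fillings together form a map of degree $\pm n$, and this is unchanged if we smooth $u_+$ and take its mirror image for $u_-$. Then (6) gives

$$b=n/2\pmod1 .\tag{20}$$

We next prove that every regular static solution of type $n$ is unstable. The idea is to twist one half of it against the other. This costs no energy but leaves a kink, and rounding off the kink lowers the energy, as in Courant's nodal domain argument [15].

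Let $H$ be the second derivative of $E$ at the solution, acting on perturbations $(a,\eta)$ of $({\cal A},\Phi)$. Let ${\cal H}$ be the space on which $a$, $D_ia_j-D_ja_i$, $\eta$ and $D\eta$ are square integrable. Since $F$, $\psi$ and $\Phi$ are bounded, $H$ is continuous on ${\cal H}$. Smooth perturbations of compact support are dense in ${\cal H}$.

Put $P={\rm diag}(1,0)$. On $\Pi$, eq. (19) gives $P\Phi=0$ and $[P,{\cal A}_1]=[P,{\cal A}_2]=0$. Use a radial cutoff to form a Hermitian field $\xi$ that interpolates between $P$ near the origin and $1-\Phi\Phi^\dagger/|\Phi|^2$ outside a large ball. Then $\xi=P$ on all of $\Pi$. Let $v_\xi=(D\xi,i\xi\Phi)$ be the gauge mode it generates, and define

$$v=v_\xi\ \text{ for }x_3>0,\qquad v=0\ \text{ for }x_3<0 .$$

On $\Pi$, the Higgs part of $v_\xi$ and its tangential gauge components vanish, so the cut produces no surface terms. Far away, $\xi\Phi=0$ and $|D\xi|\le C|\psi|$, while $[D_i,D_j]\xi=-i[F_{ij},\xi]$. Hence $v\in{\cal H}$.

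At any solution, the first variation of the energy of the upper half-space, in a smooth direction $v'=(a',\eta')$ of compact support, is the surface term

$$-\int_\Pi\left(\langle F_{3j},a'_j\rangle+2{\rm Re}\,\psi_3^\dagger\eta'\right).$$

Apply this to the gauge transform of our solution by $e^{i\epsilon\xi}$, and differentiate at $\epsilon=0$:

$$H(v,v')=-\int_\Pi\left(\langle i[P,F_{3j}],a'_j\rangle+2{\rm Re}\,(iP\psi_3)^\dagger\eta'\right).\tag{21}$$

The right side vanishes when $v'$ is $v_\xi$ times a cutoff. Removing the cutoff gives $H(v,v)=0$.

Suppose that $H$ had no negative direction. The Cauchy-Schwarz inequality would give $H(v,v')=0$ for all $v'$, so that $[P,F_{3j}]=0$ and $P\psi_3=0$ on $\Pi$. Pass to the gauge ${\cal A}_3=0$ by parallel transport from $\Pi$, which preserves (19). The values of ${\cal A}_1,{\cal A}_2,\Phi$ and of their normal derivatives on $\Pi$ are then invariant under the constant transformations $e^{i\chi P}$.

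In this gauge the field equations express $\partial_3^2{\cal A}_{1,2}$ and $\partial_3^2\Phi$ through the fields and their tangential derivatives. They therefore determine all normal derivatives on $\Pi$, and these are invariant too. So $\Phi_1$ vanishes to all orders on $\Pi$. On the axis $|\Phi|^2=|\Phi_1|^2$, which thus vanishes to all orders at the origin.

But $|\Phi|^2$ is real analytic. Indeed, a smooth gauge field has a smooth Coulomb gauge on any sufficiently small ball. In that gauge the equations are elliptic with polynomial nonlinearities, and smooth solutions of such systems are analytic [16]. Hence $\Phi=0$ on the whole axis, contradicting $|\Phi|\to1$. So $H$ is negative on some smooth perturbation of compact support, and we have proved our main result.

**(B)** *Let $g,g',\lambda>0$. The flow of any regular configuration of type $n$ exists for all time. Every sequence of times tending to infinity has a subsequence along which the fields converge, in the radial gauge and smoothly on bounded sets, to a regular static solution of type $n$. This solution has $\Phi(0)=0$, baryon number $nN_F/2$ modulo $N_F$, and a negative mode. In particular, a symmetric segment with twist $\pi$, of any length, relaxes in this sense to a sphaleron with baryon number $N_F/2$.*

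The same tools give solutions of least energy. Let $E_n$ be the infimum of $E$ over regular configurations of type $n$. By (B), each member of a minimizing sequence can be replaced by a static solution of no greater energy. These solutions obey uniform bounds, and a limit of them attains $E_n$.

Suppose that $E_n$ stayed bounded along a sequence $n\to\infty$. The minimizers would then have a regular limit. A rotation by $\pi/n$ reverses the sign of $\Phi_2$, so this limit would have $\Phi_2=0$ everywhere. It would also have $\Phi_1=0$ on $\Pi$, contradicting $|\Phi|\to1$. Therefore:

**(C)** *For every $n\ge1$ the least energy $E_n$ of type $n$ is attained by an unstable static solution, and $E_n\to\infty$. The theory has infinitely many inequivalent static solutions of finite energy.*

Solutions with these symmetries and baryon numbers were found numerically in Refs. [9,10].

Lastly, we remove the assumption of symmetry. Put $K=\sup_x(|F|+|\psi|+|\sigma|)$. We claim that there is an $\epsilon>0$ such that, once $K<\epsilon$, the Higgs field never again has a zero.

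The doublets $\Phi$ and $i\tau^a\Phi$ are orthogonal over the reals, so

$$|\mu(\psi_j,\Phi)|^2+8\lambda({\rm Re}\,\Phi^\dagger\psi_j)^2\ge\min(g^2,8\lambda)\,|\Phi|^2|\psi_j|^2 .$$

This is the damping that (14) supplies to $|\psi|^2$. Similarly, (15) supplies the damping $4|F\Phi|^2$ to $|F|^2$. The commutator in (15) contributes a multiple of the triple product of the isovector parts of $F_{23},F_{31},F_{12}$. In a frame adapted to $\Phi$, each term of this product contains two off-diagonal entries. It is therefore at most $C|F||F\Phi|^2$ when $|\Phi|\ge1/2$.

So there are constants $c>0$ and $0<\epsilon_1<1/2$ such that, while $|F|,|\sigma|\le\epsilon_1$,

$$(\partial_t-\nabla^2)|\psi|^2\le-c|\psi|^2,\qquad(\partial_t-\nabla^2)|F|^2\le|\psi|^2,\qquad(\partial_t-\nabla^2)|\sigma|\le2|\psi|^2.\tag{22}$$

If $K<\epsilon$ at time $t_0$, the maximum principle gives

$$|\psi|^2\le\epsilon^2e^{-c(t-t_0)},\qquad|F|^2\le\epsilon^2(1+1/c),\qquad|\sigma|\le\epsilon+2\epsilon^2/c .$$

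For small $\epsilon$ the threshold $\epsilon_1$ is never reached, which proves the claim.

A regular static solution with $K<\epsilon$ must have $\psi=0$, and hence $\sigma=0$. Then $|F|^2$ is subharmonic and integrable, so it vanishes. Every non-vacuum solution thus has a point where $|F|+|\psi|+|\sigma|\ge\epsilon/2$. Centring a minimizing sequence at such points shows that there is a lightest non-vacuum regular solution. Call its energy $E_*>0$.

Consider now a loop of regular configurations, with uniform bounds, along which ${\cal A},\Phi,\psi,F$ vary continuously in the supremum norm. Following Manton [1], call it non-contractible if $\Phi/|\Phi|$ has nonzero degree on the product of the loop with a large sphere. Let the whole loop flow.

Suppose that each member eventually had $K<\epsilon$. By (16) and the derivative bounds, this is an open condition on the member. Since the loop is compact, there would be a time $T$ at which no member has a zero of $\Phi$, so the degree would vanish. However, $|\Phi|$ varies continuously in the supremum norm along the loop and for $0\le t\le T$. One fixed sphere therefore encloses all the zeros, and the degree cannot have changed.

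Hence some member has $K\ge\epsilon$ for all time. Taking limits about points where $|F|+|\psi|+|\sigma|\ge\epsilon/2$, we obtain:

**(D)** *Every non-contractible loop has a member whose flow converges, along a sequence of times and up to translations and gauge transformations, to a non-vacuum static solution. The energy on every such loop therefore reaches at least $E_*>0$.*

This confirms the inference that Manton [1] drew from the existence of such loops. The corresponding existence theorem for an adjoint Higgs field without a potential is due to Taubes [17].

By (10), the segments with $0\le\gamma\le2\pi$ form a non-contractible loop. This holds for arbitrary profiles, and it survives bending the string by a deformation of a bounded region of space. So some twist always leads to a static solution. It need not be the twist proposed in Ref. [4]. At $\sin^2\theta_w=1/4$ that twist is $2\pi$, and $u_{2\pi}\to(1,0)^T$ as $\ell\to0$. With profiles of radius $\delta$, the energy then tends to a value of order $\delta$. For small $\delta$ and $\ell$ it lies below $E_*$, and the segment can relax only to the vacuum.

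We should be clear about the scope of these results. The collapse proved here is dissipative, and the convergence is local and along subsequences, so some energy may escape to infinity. We have not shown that the limit in (B) is unique, that it is the minimizer in (C), or that it has only one negative mode. Its identity with the numerical solution of Ref. [9] is expected but not proved. Nor do we claim that $E_*=E_1$, since numerical work indicates lighter solutions with less symmetry when the Higgs boson is very heavy [18].
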